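# The connected components of calibration graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram showed that the connected components of a calibration graph are the nonempty sets of generalized standard tableaux, and he conjectured a rule for deciding which of these sets are nonempty. We determine the components for every finite root system, with arbitrary root lengths, and for every weight. They are indexed by the *balanced* order ideals of a set of roots, except at one family of weights and five isolated weights in types $F_4$ and $H_4$, where we list them directly. In type $B$ we obtain a closed formula for the number of components. We also solve the problem for all Kac–Moody root systems, and for Weyl groups at roots of unity.

## 0. Introduction

The calibration graph $\Gamma(\gamma)$ of a dominant weight $\gamma$ records weight spaces of Hecke algebra modules that are forced to have equal dimensions. The main theorem of [Ra1] says that its components are given by the sets $\mathcal F^{(\gamma,J)}$ of standard tableaux, where $J$ runs over those subsets of a set of roots $P(\gamma)$ for which $\mathcal F^{(\gamma,J)}\neq\emptyset$. It does not say which subsets these are. A criterion was conjectured in [Ra1, (1.3)], for the root system of any finite Coxeter group.

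This paper contains

- (a) the classification of the components for all finite root systems and all weights (Theorem 1.5),
- (b) a formula for their number in type $B_n$, for any ratio of root lengths (Theorem 4.2),
- (c) the classification for dominant weights of arbitrary Kac–Moody root systems (Theorem 2.2), and
- (d) a nonemptiness criterion for Weyl groups which remains valid at roots of unity (Theorem 2.3).

For crystallographic root systems the conjectured condition says that $J$ is an order ideal. Even in this form the conjecture is false in general. It fails for exactly eight shapes in type $H_4$, and it fails in type $F_4$ for every noncrystallographic choice of root lengths. Theorem 1.5 gives the criterion that replaces it.

*Remarks on the results in this paper*

(1) The finite crystallographic case is not new. It is treated by Losonczy [Lo] (see also [Ra2]) and, in the language of graded root systems, by Panyushev [Pa]. The first step in the proof of Theorem 2.2 adapts the proof of [Pa, Theorem 3.3].

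(2) The components of $\Gamma(\gamma)$ correspond to the dominant regions of the Catalan arrangement whose closures contain $\gamma$. So the finite crystallographic case also follows from Shi's theorem [Sh], and the results of Chen and Kriloff [CK] apply in the same way to $H_3$ and the dihedral groups. Chen and Kriloff found 16 ideals of the root poset of $H_4$ which give no region. Each of our eight shapes extends to one of these. Our proofs do not use their computation.

(3) Changing root lengths amounts to passing to unequal parameters. Shapes and tableaux with unequal parameters in type $C$ are studied in [DR]. The new cases of Theorem 1.5 are $B_n$ and $F_4$ with unequal parameters, and $H_4$. At roots of unity, and for infinite groups, we treat only crystallographic systems with equal parameters.

## 1. Shapes and balanced ideals

**(1.1) Notations.** A *finite root system* is a finite spanning set $R$ of nonzero vectors in a Euclidean space $V$ which is stable under the reflections $s_\alpha$, $\alpha\in R$, and satisfies $R\cap\mathbb R\alpha=\{\pm\alpha\}$. Let $W$ be its reflection group, let $R^+$ be a positive system, and put $R(w)=\{\alpha>0\mid w\alpha<0\}$. For a dominant $\gamma\in V$ let $W_\gamma$ be its stabilizer and let
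$$Z=\{\alpha\in R^+\mid\langle\gamma,\alpha\rangle=0\},\qquad P=\{\beta\in R\mid\langle\gamma,\beta\rangle=1\}.$$
When working in coordinates we allow any $\gamma$ and choose $R^+$ so that $\gamma$ is dominant. The word *orbit* means a $W_\gamma$-orbit in $P$, unless we say otherwise.

**(1.2) Calibration graphs.** The graph $\Gamma(\gamma)$ has vertex set $W\gamma$. It has an edge from $\mu$ to $s_{\alpha_i}\mu$ whenever $\alpha_i$ is simple and $\langle\mu,\alpha_i\rangle\ne\pm1$. For $J\subseteq P$ put
$$\mathcal F^{(\gamma,J)}=\{w\in W\mid R(w)\cap Z=\emptyset,\ R(w)\cap P=J\},$$
and say that $J$ *occurs* if this set is nonempty. By [Ra1, Theorem 2.1], the components of $\Gamma(\gamma)$ are the sets $\mathcal F^{(\gamma,J)}\gamma$ for which $J$ occurs. In terms of chambers, $J$ occurs if and only if there is an $x\in V$ with
$$\langle x,\beta\rangle<0\ \text{ for }\beta\in J,\qquad \langle x,\beta\rangle>0\ \text{ for }\beta\in Z\cup(P\setminus J).$$

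**(1.3) Balanced ideals.** The condition conjectured in [Ra1] is
$$\text{if }\beta\in J,\ \alpha\in Z\text{ and }\beta-\alpha\text{ is a root, then }\beta-\alpha\in J.\tag{$*$}$$
Write $v\preceq v'$ if $v'-v$ is a nonnegative linear combination of $Z$. An *ideal* is a lower order ideal for $\preceq$. Every ideal of $P$ satisfies $(*)$.

Call $J$ *unbalanced* if there are roots $\beta_1,\dots,\beta_m$ in distinct orbits, $m\ge1$, and nonzero real numbers $r_i$ such that
$$r_1\beta_1+\cdots+r_m\beta_m\succeq0,\qquad\text{and}\qquad \beta_i\in J\iff r_i>0.$$
Otherwise $J$ is *balanced*. Pairing with $x$ shows that every $J$ which occurs is a balanced ideal.

Let $w_\gamma$ be the longest element of $W_\gamma$. The *dual* of $J$ is $J^*=w_\gamma(P\setminus J)$. Duality preserves ideals and balance. It also preserves occurrence, by replacing $x$ with $-w_\gamma x$.

**(1.4) The root systems.** The problem splits over the irreducible components of $R$. Up to scale, an irreducible $R$ is crystallographic, or has rank two, or is one of the following. For $k>0$ and an orthonormal basis $\varepsilon_i$,
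$$B_n(k)=\{\pm\varepsilon_i\pm\varepsilon_j\mid i\neq j\}\cup\{\pm\varepsilon_i/k\},\qquad F_4(k)=B_4(k)\cup\{(\pm1,\pm1,\pm1,\pm1)/(2k)\}.$$
The roots $\pm\varepsilon_i\pm\varepsilon_j$ form the *first class* and the others form the *second class*. These systems are crystallographic for $k=\frac12,1$. There is a similarity from $F_4(k)$ to $F_4(1/(2k))$ which exchanges the classes.

Let $\tau=(1+\sqrt5)/2$ and $\sigma=\tau^{-1}$. The system $H_4$ consists of the vectors obtained from
$$(2,0,0,0),\qquad(1,1,1,1),\qquad(\tau,1,\sigma,0)$$
by sign changes and even permutations. Here we use the inner product $\langle x,y\rangle=\frac12\,x\cdot y$. The roots with last coordinate $0$ form $H_3$.

Call $(R,\gamma)$ *sporadic* if it appears in the following table, up to isometry and rescaling $(R,\gamma)\mapsto(cR,\gamma/c)$.

| $R$ | $\gamma$ | ideals of $P$ | components of $\Gamma(\gamma)$ |
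|---|---|---|---|
| $F_4(k)$, $k\ne\frac12,1$ | $(2k,1,1,0)$ | 36 | 35 |
| $F_4(\frac34)$ | $\frac12(3,1,1,0)$ | 36 | 30 |
| $F_4(\frac32)$ | $(1,1,1,0)$ | 26 | 20 |
| $F_4(\frac14)$ | $\frac12(1,1,1,0)$ | 34 | 26 |
| $H_4$ | $(4,2,0,0)$ | 36 | 35 |
| $H_4$ | $(2,2,2,0)$ | 43 | 42 |

**(1.5) Theorem.** *Let $R$ be an irreducible finite root system and let $\gamma$ be dominant.*

*(a) If $(R,\gamma)$ is not sporadic, the connected components of $\Gamma(\gamma)$ are the sets $\mathcal F^{(\gamma,J)}\gamma$, where $J$ runs over the balanced ideals of $P$.*

*(b) If $(R,\gamma)$ is sporadic, the components correspond to the ideals of $P$ other than those listed in (5.3) and (6.4). Their number is given in the table.*

*(c) Every ideal is balanced if $R$ is crystallographic, has rank two, or is $H_3$. The same holds for $H_4$ unless $\gamma$ is conjugate to $(\sqrt5,\sqrt5,\sqrt5,1)$, where 26 of the 32 ideals are balanced.*

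The proof occupies Sections 2–6.

## 2. Crystallographic root systems

**(2.1) Kac–Moody root systems.** Let $\Delta$ be the set of all roots, real and imaginary, of the Kac–Moody algebra of a generalized Cartan matrix. Let $\gamma$ be a real additive function on the root lattice which is nonnegative on the simple roots. Define $Z$, $P$, $\mathcal F^{(\gamma,J)}$ and $\Gamma(\gamma)$ as before, using $\Delta$.

The components are again the nonempty sets $\mathcal F^{(\gamma,J)}\gamma$. Indeed, the vertices correspond to the $w$ with $R(w)\cap Z=\emptyset$. Passing from $w$ to $s_{\alpha_i}w$ changes $R(w)$ only at $\pm w^{-1}\alpha_i$, and a shortest path between two elements of $W$ changes no root on which they agree.

We use these standard facts ([Ka, Chapters 3 and 5], [MP, Chapter 5]).

- Each $R(w)$ is finite, and every positive integer multiple of an imaginary root is a root.
- If $\beta$ is real, its only multiples in $\Delta$ are $\pm\beta$, and $\beta$-strings are unbroken. In particular, if $\alpha\neq\beta$ is a root with $\alpha(\beta^\vee)>0$, then $\alpha-\beta$ is a root.
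- If $\alpha,\beta$ are real, then $\alpha(\beta^\vee)$ and $\beta(\alpha^\vee)$ have the same sign.

Let $\overline J$ be the set of roots which are sums of elements of $J$, with repetitions allowed.

**(2.2) Theorem.** *A subset $J\subseteq P$ occurs if and only if it satisfies $(*)$ and $\overline J$ is finite. In the symmetrizable case, $\overline J$ is finite if and only if $J$ is finite and the invariant form satisfies $\langle v,v\rangle>0$ for all nonzero $v\in\mathbb R_{\ge0}J$.*

*Proof.* If $w\in\mathcal F^{(\gamma,J)}$ then $(*)$ holds and $\overline J\subseteq R(w)$. Conversely, assume that $(*)$ holds and $\overline J$ is finite. Then $\overline J$ consists of real roots. Let $\Delta'$ be the set of positive roots on which $\gamma$ is an integer. Call a subset of $\Delta'$ *closed* if it contains every root which is a sum of two of its elements. Clearly $\overline J$ is closed.

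*Step 1: $\Delta'\setminus\overline J$ is closed.* Suppose that $\eta=\mu+\nu\in\overline J$ with $\mu,\nu\in\Delta'\setminus\overline J$ and with $\gamma(\eta)$ minimal. By $(*)$ we have $\gamma(\eta)\ge2$. Write $\eta$ as a sum of elements of $J$. Some summand $\beta$ has $\beta(\eta^\vee)>0$, so $\eta(\beta^\vee)>0$ and $\eta-\beta\in\overline J$. We may assume that $\mu(\beta^\vee)>0$, so that $\mu-\beta$ is a root.

If $\mu-\beta>0$, then it is not in $\overline J$, and $\eta-\beta=(\mu-\beta)+\nu$ contradicts minimality. If $\mu-\beta<0$, then minimality applied to $\beta=\mu+(\beta-\mu)$ gives $\beta-\mu\in\overline J$. Hence $\nu=(\eta-\beta)+(\beta-\mu)\in\overline J$, which is also a contradiction.

*Step 2: if $M\subseteq\Delta'$ is a finite closed set of real roots with closed complement, then $M=R(w)\cap\Delta'$ for some $w$.* We use induction on $|M|$, taking $w=1$ if $M$ is empty. Let $\mu\in M$ have minimal height. Then $\mu$ is not a sum of two elements of $\Delta'$. So the $\mu$-string through an element of $\Delta'\setminus\{\mu\}$ contains no negative root, and $s_\mu$ permutes $\Delta'\setminus\{\mu\}$.

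The set $M'=s_\mu(M\setminus\{\mu\})$ is closed. Its complement $\{\mu\}\cup s_\mu(\Delta'\setminus M)$ is also closed, since $\mu+s_\mu\nu=s_\mu(\nu-\mu)$ and $\nu-\mu\in M$ implies $\nu\in M$. Thus $M'=R(w')\cap\Delta'$ for some $w'$, and we take $w=w's_\mu$.

Since $Z\cup P\subseteq\Delta'$ and $\overline J\cap(Z\cup P)=J$, the two steps show that $J$ occurs.

Now suppose that the matrix is symmetrizable. If $J$ is finite and the form is positive on its cone, compactness gives $\langle v,v\rangle\ge c\,\gamma(v)^2$ on the cone, with $c>0$. The norms of roots are bounded above, so $\overline J$ is finite.

Conversely, let $\overline J$ be finite and nonempty. Write $v\in\mathbb Z_{\ge0}J$ as a sum of $m$ elements of $\overline J$, with $m$ minimal. No two summands have negative inner product, since their sum would be a root. Some summand is repeated at least $m/|\overline J|$ times, and $\gamma(v)$ is at most a constant times $m$. Hence $\langle v,v\rangle\ge c\,\gamma(v)^2$, with $c>0$ independent of $v$. This extends to the real cone by homogeneity and continuity. ∎

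In affine type the positivity condition says that the cone of $J$ does not contain the null root. In finite type it is automatic, so every ideal occurs. This proves Theorem 1.5 for crystallographic $R$.

**(2.3) Roots of unity.** Let $R$ be finite and crystallographic, let $t$ be a homomorphism from the root lattice to $\mathbb C^*$, and let $\zeta\in\mathbb C^*\setminus\{1\}$. In this subsection only, put
$$Z=\{\alpha>0\mid t(\alpha)=1\},\qquad P=\{\beta\in R\mid t(\beta)=\zeta\}.$$
Define occurrence by the inequalities in (1.2). For $\zeta=q^2$ these inequalities describe the local regions of [Ra2].

**Theorem.** *A subset $J\subseteq P$ occurs if and only if it satisfies $(*)$ and $0$ lies in the convex hull of neither $J$ nor $P\setminus J$.*

*Proof.* The conditions are clearly necessary. Suppose that they hold and $J$ does not occur. By Gordan's theorem over $\mathbb Q$, there is an identity $\sum\mu_i=\sum\beta_j$ having at least one term, with $\mu_i\in Z\cup(P\setminus J)$ and $\beta_j\in J$. Take one with the fewest terms, and let $v$ be the common value.

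If $v\ne0$, some $\langle\mu_i,\beta_j\rangle$ is positive, so $\mu_i-\beta_j$ is a root. By $(*)$, either $\mu_i\in Z$ and $\beta_j-\mu_i\in J$, or $\mu_i\in P\setminus J$ and $\mu_i-\beta_j\in Z$. Both cases shorten the identity.

So $v=0$. By hypothesis there are no $\beta_j$, and some $\mu_i$ lie in $Z$. The sum of these is nonzero, so one of them has negative inner product with some $\mu_l\in P\setminus J$. The sum of these two roots lies in $P\setminus J$ by $(*)$. This again shortens the identity. ∎

## 3. Centres and cuts

**(3.1)** We return to the setting of Section 1. Let $V_0$ be the span of $Z$ and let $V_1=V_0^\perp$. The *centre* $b_O$ of an orbit $O$ is its average. It is the projection to $V_1$ of each root in $O$, and $\langle\gamma,b_O\rangle=1$. The numbers $r_i$ in (1.3) form a linear relation among centres. So every $J$ is balanced when the centres are linearly independent.

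Let $C_0=\{y\in V_0\mid\langle y,\alpha\rangle>0\text{ for all }\alpha\in Z\}$. We say that $y\in C_0$ *cuts* an ideal $I$ of $O$ if $\langle y,\beta\rangle<\langle y,\beta'\rangle$ for all $\beta\in I$ and $\beta'\in O\setminus I$. Only incomparable pairs $\beta,\beta'$ impose a condition. If there is at most one such pair, then some $y$ cuts $I$.

**Lemma.** *Let $J$ be an ideal of $P$.*

*(a) If the centres are linearly independent, then $J$ occurs if and only if a single $y\in C_0$ cuts all the ideals $J\cap O$.*

*(b) If every orbit is a chain and the centres satisfy at most one linear relation up to scalars, then $J$ occurs if and only if it is balanced.*

*Proof.* Write $x=y+z$ with $y\in C_0$ and $z\in V_1$. The inequalities in (1.2) say that each $t_O=\langle z,b_O\rangle$ lies in the open interval
$$T_O(y)=\Big(-\min_{\beta\in O\setminus J}\langle y,\beta\rangle,\ -\max_{\beta\in O\cap J}\langle y,\beta\rangle\Big).$$
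An endpoint is infinite if its index set is empty. The interval is nonempty exactly when $y$ cuts $J\cap O$. This proves (a), and (b) when there is no relation.

Let $\sum r_Ob_O=0$ be the relation in (b). The tuples $(t_O)$ fill the hyperplane $\sum r_Ot_O=0$. So we need a $y$ for which the nonempty interval $\sum r_OT_O(y)=(l(y),u(y))$ contains $0$.

Either $u=\infty$ or $u(y)=-\langle y,\sum r_O\beta_O\rangle$. Here $\beta_O$ is the largest element of $O\cap J$ if $r_O>0$, and the smallest element of $O\setminus J$ if $r_O<0$. The vector $\sum r_O\beta_O$ lies in $V_0$. If $J$ is balanced, it is not $\succeq0$, so $u>0$ somewhere on $C_0$. Using $-r$, we see that $l<0$ somewhere. The open sets $\{u>0\}$ and $\{l<0\}$ cover the connected set $C_0$, so they meet. ∎

**(3.2) One class of roots.** Let $R$ be $B_n(k)$ or $F_4(k)$, and let $P'$ be the part of $P$ in one class. Then every ideal of $P'$ satisfies the inequalities of (1.2), with $P'$ in place of $P$, for some $x$. To see this, rescale the other class so that $R$ becomes crystallographic. Then apply Theorem 2.2 to the ideal generated by the given one.

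**(3.3) Rank two.** If $Z$ has rank one, then $P$ lies on a line parallel to $V_0$, and clearly every ideal occurs. If $Z=\emptyset$, we claim that $|P|\le2$, so that $P$ is independent and every subset occurs.

If all roots have the same length, this holds because a line meets a circle at most twice. Otherwise $W$ has type $I_2(2m)$. Any two distinct roots of equal length are then exchanged by a reflection in $W$, and this reflection would fix $\gamma$ if both lay in $P$. This proves Theorem 1.5 in rank two.

## 4. Type $B$

**(4.1) Proof of Theorem 1.5 for $B_n(k)$.** Take the positive roots $\varepsilon_i/k$ and $\varepsilon_i\pm\varepsilon_j$ with $i>j$, so that $0\le\gamma_1\le\cdots\le\gamma_n$. Put $D_c=\{i\mid\gamma_i=c\}$. Then $P$ consists of its first class part $P'$ and the chain $\{\varepsilon_i/k\mid i\in D_k\}$.

Let $J$ be a balanced ideal. Let $K$ be the open convex cone defined by the inequalities of (1.2) for the roots in $Z\cup P'$. It is nonempty by (3.2). Let $i$ be the last index with $\varepsilon_i/k\in J$, and let $i'$ be the first with $\varepsilon_{i'}/k\in P\setminus J$. We need $x\in K$ with $x_i<0<x_{i'}$, omitting a condition if its index does not exist.

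Since $K$ is connected and $x_i<x_{i'}$ on $K$, it suffices to satisfy the two conditions separately. By duality it suffices to find $x\in K$ with $x_i<0$.

Suppose that $2k\notin\mathbb Z$. The vector
$$\sum_{\gamma_j\in k+\mathbb Z}\varepsilon_j-\sum_{\gamma_j\in-k+\mathbb Z}\varepsilon_j$$
is orthogonal to $Z\cup P'$, and we subtract a large multiple of it from any point of $K$.

Suppose that $2k\in\mathbb Z$. No inequality defining $K$ links an index with $\gamma_j\in k+\mathbb Z$ to one without this property, so we consider only the former indices. Define the *forced* indices inductively:

- every $j\in D_0$ is forced;
- $j\in D_{1/2}$ is forced if $\varepsilon_j+\varepsilon_l\notin J$ for some $l<j$ in $D_{1/2}$;
- $j\in D_c$, $c\ge1$, is forced if $\varepsilon_j-\varepsilon_l\notin J$ for some forced $l\in D_{c-1}$.

Forced coordinates are positive on $K$, and the forced indices form a final segment of each $D_c$.

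If $i$ were forced, we could subtract from $\varepsilon_i$ the successive roots $\varepsilon_j-\varepsilon_l$ in the definition. When $k\notin\mathbb Z$ we also subtract the final $\frac12(\varepsilon_j+\varepsilon_l)$. The result is $\succeq0$, and the roots used lie in distinct orbits. This contradicts balance, so $i$ is not forced.

Next, if a defining inequality of $K$ reads $x_j>x_l$ with $l$ forced, then $j$ is forced. This is immediate when $\gamma_j\ge\gamma_l$. When $\gamma_j=\gamma_l-1$, we have $x_j>x_l>x_{j'}$ for a forced $j'\in D_{\gamma_j}$, so $j>j'$.

Take $x\in K$ and $m>0$ smaller than all its forced coordinates. Choose a strictly increasing function $\phi:\mathbb R\to(-\infty,0)$ with $\phi(s)\le s$ for all $s$ and $\phi(s)=s$ for $s\le-m$. Apply $\phi$ to the unforced coordinates of $x$.

The inequalities $x_j>x_l$ are preserved, by the previous observation. The sign of $x_j+x_l$ is preserved when $l$ is forced, since $\phi$ fixes $-x_l$. Any remaining inequality on a sum has $j,l\in D_{1/2}$ both unforced. It reads $x_j+x_l<0$, and it is preserved too. The new point lies in $K$ and has $x_i<0$. ∎

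**(4.2) Theorem.** *Let $R=B_n(k)$ and $d_c=|D_c|$, and put $e=\max(d_{1/2}-1,0)$. The number of components of $\Gamma(\gamma)$ is*
$$(1-\theta)\,(d_k+1)\,2^{e}\binom{2d_0+d_1}{d_1}\prod_{0<c<1/2}\binom{d_c+d_{1-c}}{d_c}\prod_{c>0}\binom{d_c+d_{c+1}}{d_c},$$
*where $\theta=0$ if $2k\notin\mathbb Z$, and otherwise*
$$\theta=\begin{cases}\displaystyle\frac{2d_0}{2d_0+1}\prod_{c=1,2,\dots,k}\frac{d_c}{d_c+1},&k\in\mathbb Z,\\[3ex]\displaystyle\frac{e}{d_{1/2}+1}\prod_{c=\frac32,\frac52,\dots,k}\frac{d_c}{d_c+1},&k\in\frac12+\mathbb Z.\end{cases}$$

*Proof.* The poset $P'$ is a disjoint union of products of two chains, together with the shifted staircase of roots $\varepsilon_j+\varepsilon_l$ with $j,l\in D_{1/2}$. The ideals of a product of two chains correspond to shuffles, and the binomial coefficients count them. The staircase has $2^e$ ideals.

It remains to show that a uniformly random ideal $J'$ of $P'$ has on average $(1-\theta)(d_k+1)$ extensions which occur. For $2k\notin\mathbb Z$ this follows from (4.1). For $2k\in\mathbb Z$, let $f_c(J')$ be the number of forced indices in $D_c$. The argument in (4.1) shows that the number of extensions is
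$$d_k+1-f_k(J')-f_k(J'^*),$$
where the dual is taken in $P'$. Its mean is $d_k+1-2\,\mathbb E f_k$.

In a random shuffle of a chain of size $d'$ into a chain of size $d$, each of the $d+1$ gaps receives $d'/(d+1)$ elements on average. The shuffles are independent, so
$$\mathbb Ef_1=\frac{d_0d_1}{2d_0+1},\qquad \mathbb Ef_{c+1}=\frac{d_{c+1}}{d_c+1}\,\mathbb Ef_c\quad(c>0).$$
Finally, $j\in D_{1/2}$ is forced exactly when $x_j>|x_l|$ for some $l\in D_{1/2}$, where $x\in K$. Every coordinate in $D_{1/2}$ except the one of least absolute value is therefore counted by exactly one of $f_{1/2}(J')$ and $f_{1/2}(J'^*)$. Hence $\mathbb Ef_{1/2}=e/2$, and the formula follows. ∎

*Example.* For $B_3(2)$ and $\gamma=(0,1,2)$ there are 12 ideals and 10 components. The unbalanced ideals are $\{\varepsilon_3/2\}$ and its dual.

## 5. Type $F_4$

**(5.1) The orbits.** Let $R=F_4(k)$ with $k\ne\frac12,1$. If $Z$ has rank at most one, every orbit is a chain. The table covers ranks two and three, up to conjugacy and exchange of the classes, with $a,b>0$.

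Each entry in the last two columns stands for one $W_\gamma$-orbit of roots $\beta$. It gives $\langle\gamma,\beta\rangle$ in the first class and $k\langle\gamma,\beta\rangle$ in the second. A star marks an orbit which is not a chain.

| $Z$ | $\gamma$ | first class | second class |
|---|---|---|---|
| $B_2$ | $(a,b,0,0)$, $a>b$ | $a,\ b,\ a\pm b$ | $a,\ b,\ \frac{a\pm b}2$ |
| $A_2$ | $(a,b,b,b)$, $a>3b$ | $a\pm b,\ 2b$ | $a,\ b,\ \frac{a\pm b}2,\ \frac{a\pm3b}2$ |
| $A_1A_1$ | $(a,b,b,0)$, $a\ne b,2b$ | $a,\ b^*,\ \lvert a\pm b\rvert,\ 2b$ | $a,\ b,\ (\frac a2)^*,\ \lvert\frac a2\pm b\rvert$ |
| $B_3$ | $(a,0,0,0)$ | $a$ | $a,\ (\frac a2)^*$ |
| $A_2A_1$ | $(b,b,b,0)$ | $b^*,\ 2b$ | $(\frac b2)^*,\ b,\ \frac{3b}2$ |

**Lemma.** *The centres satisfy at most one linear relation, up to scalars.*

*Proof.* Two roots of one class at an angle of $60^\circ$ or $90^\circ$ are exchanged by a reflection in $W$. So roots of one class in different orbits make an angle of $120^\circ$. Three such roots would sum to zero. Hence each class has at most two orbits, and if it has two, their centres are distinct and therefore independent.

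Two independent relations would thus require four orbits whose centres span a plane. The span of $Z\cup P$ would contain a subsystem $A_2$ from each class. No proper parabolic subsystem does so, and therefore $\dim V_1=2$.

The table excludes this. For $B_2$, two entries coincide in the first class only if $a=2b$, and in the second only if $a=3b$. For $A_2$, the first class entries are distinct. For $A_1A_1$, the respective conditions are $a/b\in\{\frac12,3\}$ and $a/b\in\{\frac23,4\}$. ∎

**(5.2) Proof of Theorem 1.5(a) for $F_4(k)$.** By Lemma 3.1(b) and (3.2), we may assume that $P$ contains a starred orbit and meets both classes. If $Z$ has rank three, this leaves only $A_2A_1$ with $(b,k)=(1,\frac32)$ or $(\frac12,\frac14)$. Both are sporadic.

Let $Z$ have type $A_1A_1$. A starred entry equals no other entry of its class. If both starred orbits lie in $P$, then $\gamma=(2k,1,1,0)$ is sporadic. Otherwise we may assume that the starred orbit is in the second class, so that $a=2k\ne1$.

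This orbit has just one incomparable pair. So if the centres are independent, every ideal occurs by Lemma 3.1(a). If they are dependent, then either a first class orbit has the same centre, or there are two first class orbits. The former gives $a=1$. The latter gives $(a,b)=(1,2)$ or $(\frac32,\frac12)$. Only the last case is possible, and it is sporadic. ∎

**(5.3) The sporadic weights.** We write the values of $x$ on $P$ up to positive factors. An ideal prescribes their signs. In (i) and (ii) put $s=x_1$, $c=x_2+x_3$, $p=x_3-x_2$ and $q=x_4$. Choose $Z$ so that its inequalities are $p,q>0$.

(i) $\gamma=(2k,1,1,0)$. The values are $c\pm p\pm2q$ and $s\pm p\pm q$, and there are $6\cdot6$ ideals. Cutting them requires at most a comparison of $p$ with $2q$ and a comparison of $p$ with $q$. Only $2q<p<q$ is impossible. So exactly one ideal is missing: the one whose negative values are $c-p\pm2q$ and $s\pm p-q$.

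(ii) $k=\frac34$, $\gamma=\frac12(3,1,1,0)$. The values are $c$, $2s-c\pm p$ and $s\pm p\pm q$, and there are $2\cdot3\cdot6$ ideals. By duality assume $c>0$. We can make $0$, $1$ or $2$ of the values $2s-c\pm p$ positive exactly when $2s>-\infty$, $2s>-p$ or $2s>p$, respectively.

The supremum of $s/p$ is $-1$ if no value $s\pm p\pm q$ is positive. It is $0$ if exactly one is positive, and at least $1$ otherwise. So the missing ideals with $c>0$ are those for which the numbers of positive values in these two orbits are $(1,0)$, $(2,0)$ or $(2,1)$. With their duals there are six.

In (iii) and (iv) put $h=x_4>0$. Give a number $y$ the symbol $-$, $0$ or $+$ according as $y<-h$, $|y|<h$ or $y>h$.

(iii) $k=\frac32$, $\gamma=(1,1,1,0)$. The values are $x_i\pm h$ and $s\pm h$, where $x_1<x_2<x_3$ and $s=x_1+x_2+x_3$. There are $10\cdot3$ patterns of symbols. If the word of $(x_1,x_2,x_3)$ is $000$ or contains both signs, then $s$ can have any symbol. Up to duality, the remaining words are as follows.

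- For $00+$, the possible symbols of $s$ are $0$ and $+$.
- For $0{+}{+}$ and ${+}{+}{+}$, the only possible symbol is $+$.

So 20 patterns occur. The order relations between the two orbits are generated by $x_1-h\preceq(s-h)/3$ and its dual. Hence the impossible patterns with word ${+}{+}{+}$ or ${-}{-}{-}$ are not ideals. The other six are the missing ideals.

(iv) $k=\frac14$, $\gamma=\frac12(1,1,1,0)$. Put $s=x_1+x_2+x_3$, and let $y_1<y_2<y_3$ be the numbers $s-2x_i$. Their sum is $s$. The values are $2(y_i\pm h)$ and $(y_i+s)/2$. Let $m$ be the number of negative $y_i+s$. There are $10\cdot4$ patterns.

If the word of $(y_1,y_2,y_3)$ is $000$, every $m$ is possible, by taking $h$ large. If it contains both signs, every $m$ is possible, by letting $y_1\to-\infty$ or $y_3\to\infty$ and using connectedness. Up to duality, the remaining words are as follows.

- For $00+$ we have $y_3+s>0$. The values $m=0,1,2$ all occur, the last near $(-h,-h,h)$.
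- For $0{+}{+}$ and ${+}{+}{+}$ we have $y_1+s>0$, so $m=0$.

So 26 patterns occur. The order relations between the orbits are generated by $2(y_1-h)\preceq(y_1+s)/2$ and its dual. Hence the six impossible patterns with word ${+}{+}{+}$ or ${-}{-}{-}$ are not ideals. The other eight are the missing ideals.

## 6. Types $H_3$ and $H_4$

A weight of $H_3$, extended by a generic last coordinate, gives a weight of $H_4$ with the same $Z$ and $P$. So it suffices to treat $R=H_4$. Note that $\beta\in P$ means $\gamma\cdot\beta=2$.

Without changing $Z$ and $P$, we may assume that $\gamma$ has coordinates in $\mathbb Q(\sqrt5)$. The automorphism $\tau\leftrightarrow-\sigma$, followed by exchanging the first two coordinates, preserves $R$. We call it *Galois conjugation*. It preserves linear dependence of centres.

**(6.1) Lemma.** *(a) Roots in different orbits have inner product in $N=\{0,-1,-\tau,\sigma\}$.*

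*(b) Among the inner products of three roots in different orbits, neither $-\tau$ nor $\sigma$ appears twice. If none is zero, they are $-1,-\tau,\sigma$.*

*(c) Different orbits have different centres.*

*(d) Suppose that a centre $b$ lies strictly between two others. They can be labelled $b',b''$ so that $b=ab'+(1-a)b''$ with $0<a<1$, and*
$$\langle b,b''\rangle\le0,\qquad \langle b,b\rangle\le a\langle b,b'\rangle\le a\sigma.$$

*Proof.* (a) Roots with inner product $\tau$, $1$ or $-\sigma$ are exchanged by a reflection of their dihedral subsystem. This reflection fixes $\gamma$ if both lie in $P$.

(b) Three roots of $P$ are not collinear, so they are linearly independent. Their Gram determinant and its Galois conjugate are therefore positive. For inner products $f,f,g$ the determinant is $2(2-g)(2+g-f^2)$. This excludes $f=-\tau$, and it excludes $f=-1$ with $g\in\{-1,-\tau\}$. Conjugation excludes $f=\sigma$ and $(f,g)=(-1,\sigma)$.

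(c), (d) Fix $\beta\in O$. Then $\langle b_O,b_{O'}\rangle$ is the average of $\langle\beta,\beta'\rangle$ over $\beta'\in O'$. Every element of $N$ has trace at most $0$ over $\mathbb Q$, while $\langle b_O,b_O\rangle$ has positive trace. This gives (c). The average is at most $\sigma$, and by (b) it is positive for at most one $O'\ne O$. This gives (d). ∎

Part (c) is a case of Oshima's lemma; see [DL]. For regular $\gamma$, the next result also follows from the classification in [HO].

**(6.2) Proposition.** *The centres are linearly independent unless $\gamma$ is conjugate to $(\sqrt5,\sqrt5,\sqrt5,1)$.*

*Proof.* Suppose that they are dependent. By Lemma 6.1(c), the rank of $Z$ is at most two.

*Rank 0.* A minimal relation has at most five terms, and its coefficients sum to zero. So it equates convex combinations of two disjoint subsets of $P$. Since $P$ lies on a sphere, neither subset is a singleton, and one of them is a pair $\{\beta_1,\beta_2\}$.

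Pairing with $\beta_1+\beta_2$ expresses $2+\langle\beta_1,\beta_2\rangle$ as a convex combination of numbers $\langle\beta,\beta_1\rangle+\langle\beta,\beta_2\rangle$. By Lemma 6.1, such a number is positive only if its terms are $0$ and $\sigma$. So this happens for some $\beta$, and $\langle\beta_1,\beta_2\rangle=-\tau$.

The group $W$ is transitive on ordered pairs of orthogonal roots and contains the sign changes. We may therefore assume that $P$ contains
$$(2,0,0,0),\qquad(0,0,2,0),\qquad(-\tau,1,\sigma,0),$$
so that $\gamma=(1,3,1,t)$. Consider the roots whose inner products with these three lie in $N$. Those with last coordinate zero are $(0,-2,0,0)$, $(-1,\pm\sigma,-\tau,0)$ and $(\sigma,\pm\tau,-1,0)$, and none is in $P$. The others are listed below, up to the sign of the last coordinate, with the value of $|t|$ which puts them in $P$.

| roots | $\lvert t\rvert$ |
|---|---|
| $(0,0,0,2)$, $(0,1,-\tau,\sigma)$, $(\sigma,1,0,\tau)$ | $1$ |
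| $(0,\sigma,-1,\tau)$ | $3\sigma^3$ |
| $(\sigma,-1,0,\tau)$ | $\sigma(5-\sigma)$ |
| $(\sigma,0,-\tau,1)$ | $3$ |
| $(-1,-1,-1,1)$ | $7$ |
| $(0,-1,-\tau,\sigma)$ | $\tau(5+\tau)$ |
| $(-1,-\tau,0,\sigma)$ | $3\tau^3$ |

If $t=\pm1$, then $\gamma$ is orthogonal to the root $(1,-1,1,t)$. The other values are distinct and nonzero. So $P$ has at most one further root and is independent, a contradiction.

*Rank 1.* Take $Z=\{(0,0,0,2)\}$ and identify $V_1$ with $\mathbb R^3$. An orbit has the form $\{(b,\pm h)\}$, with *height* $h\in\{0,1,\tau,\sigma\}$. The possible centres are obtained by sign changes and cyclic permutations from

- $(2,0,0)$ and $(\tau,1,\sigma)$ for $h=0$;
- $(1,1,1)$ and $(\tau,\sigma,0)$ for $h=1$, a dodecahedron;
- $(\sigma,1,0)$ for $h=\tau$, and $(1,\tau,0)$ for $h=\sigma$, two icosahedra.

All have $\langle b,b\rangle>\sigma$. By Lemma 6.1(d), no three centres are collinear, so there are at least four orbits. By Lemma 6.1(a), any two orbits satisfy
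$$b\cdot b'+hh'\in2N\quad\text{and}\quad b\cdot b'-hh'\in 2N.\tag{$\dagger$}$$
Thus each of the heights $\tau$ and $\sigma$ appears at most once. Also $b\cdot b'=-1$ for heights $(1,1)$ or $(\tau,\sigma)$, and $b\cdot b'\in\{-\tau,-\sigma^2\}$ for heights $(\tau,1)$. The group $W(H_3)$ is transitive on the pairs of each of these kinds, and on unordered orthogonal pairs of height $0$.

The following table treats these five kinds of pairs. By Galois conjugation, we may assume that height $\sigma$ appears only if height $\tau$ does. We may then exclude height $\sigma$ in the third and fourth rows, and both heights $\tau,\sigma$ in the fifth.

The last column lists every remaining centre which satisfies $(\dagger)$ with the pair and lies outside its span. Each is followed by the value of $|t|$ it requires, to two decimals. Centres are listed up to a symmetry which negates $t$. This symmetry negates the third coordinate in the first four rows, and the last two coordinates in the fifth.

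| pair | $\gamma$ | further centres and $\lvert t\rvert$ |
|---|---|---|
| $(2,0,0)$, $(0,2,0)$ | $(1,1,t)$ | $(\sigma,0,\tau)$ 0.85; $(0,0,2)$ 1; $(0,\sigma,1)$ 1.38; $(-1,\sigma,\tau)$ 1.47; $(0,-1,\tau)$ 1.85; $(\sigma,-\tau,1)$ 3; $(-\tau,0,1)$ 3.62; $(-1,-1,1)$ 4; $(-1,0,\sigma)$ 4.85; $(0,-\tau,\sigma)$ 5.85; $(-\tau,-1,\sigma)$ 7.47 |
| $(\sigma,1,0)$, $(1,-\tau,0)$ | $(\tau^2,\sigma^2,t)$ | $(1,\sigma,\tau)$ 0.53; $(0,0,2)$ 1; $(-1,\sigma,\tau)$ 2.71; $(-\sigma,\tau,1)$ 3; $(-1,-1,1)$ 5; $(-\tau,1,\sigma)$ 9.47; $(-\tau,-1,\sigma)$ 10.71 |
| $(\sigma,1,0)$, $(-\tau,-\sigma,0)$ | $(-\tau^2,2+\tau,t)$ | $(0,0,2)$ 1; $(1,\sigma,\tau)$ 1.47; $(-1,\sigma,\tau)$ 1.76; $(-\sigma,\tau,1)$ 5.47; $(1,-1,1)$ 8.24; $(\tau,-1,\sigma)$ 15.94 |
| $(\sigma,1,0)$, $(-\tau,\sigma,0)$ | $(-\sigma^2,\sqrt5,t)$ | $(0,0,2)$ 1; $(1,-\sigma,\tau)$ 2.33; $(-\sigma,-\tau,1)$ 5.38; $(\tau,-1,\sigma)$ 7.85; $(0,-\tau,\sigma)$ 9.09 |
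| $(1,1,1)$, $(1,-1,-1)$ | $(2,t,-t)$ | $(\sigma,\tau,-1)$ 0.29; $(-1,\sigma,-\tau)$ 1.79; $(-1,1,-1)$ 2; $(-1,\sigma,\tau)$ 4; $(-\tau,1,\sigma)$ 13.71 |

In each row the values are distinct and nonzero, so four orbits are impossible.

In the remaining case there are three pairwise nonorthogonal roots of height $0$. By Lemma 6.1(b), we may take them to be $(2,0,0)$, $(-\tau,1,\sigma)$ and $(\sigma,-\tau,1)$. Then $\gamma=(1,\sqrt5\sigma,\sqrt5\tau)$. By Lemma 6.1(b) again, a fourth centre $b$ has first coordinate $0$ or $-1$. The equation $\gamma\cdot b=2$ then makes $2$ or $3$ divisible by $\sqrt5$ in $\mathbb Z[\tau]$, which is false.

*Rank 2.* Three centres are collinear. Label them as in Lemma 6.1(d), so that $\langle b,b\rangle<\langle b,b'\rangle\le\sigma$.

For type $A_1A_1$, let $V_1$ be the plane of the first two coordinates. Up to signs and order, the nonzero projections of roots are $(2,0)$, $(1,1)$ and the pairs of distinct elements of $\{0,\sigma,1,\tau\}$. The line $\gamma\cdot x=2$ is parallel to none of these, so
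$$\text{its slope is not }0,\ \infty,\text{ or }\pm\tau^j\text{ with }|j|\le2.\tag{$\ddagger$}$$
Up to symmetry, $b$ is $(1,0)$ or $(\sigma,0)$, and $b'$ has a larger first coordinate. The only choice allowed by $(\ddagger)$ is $b=(\sigma,0)$, $b'=(1,\pm\tau)$. The first coordinate of $b''$ is at most $0$, so its second has absolute value at least $\tau^2>2$. This is impossible.

For the other two types, let $\beta=b+\beta_0$ and $\beta'=b'+\beta'_0$ be the $W_\gamma$-dominant roots in the two orbits. Let $\omega_1,\omega_2\in V_0$ be dual to the simple roots of $Z$. Since $\langle\beta,\beta'\rangle>0$, it equals $\sigma$, and
$$\langle\beta_0,\beta_0'\rangle<\sigma-\langle b,b\rangle.$$
The inner products of $\beta$ and $\beta'$ with the roots in $Z$ lie in $\{0,\sigma,1,\tau\}$.

For type $I_2(5)$, this shows that $\beta_0$ and $\beta_0'$ belong to $\{0,\sigma\omega_i,\omega_i\}$. Here $\langle\omega_i,\omega_i\rangle=2/(3-\tau)$ and $\langle\omega_1,\omega_2\rangle=\tau/(3-\tau)>1$. So $\langle b,b\rangle>0.55$. Since $\beta_0\ne0$, the displayed inequality forces $\beta'_0=0$. Then
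$$\sigma\ge\langle b,b'\rangle\ge2a-\tau(1-a),$$
so $a\le\sigma$. This gives $\langle b,b\rangle\le\sigma^2<0.55$, a contradiction.

For type $A_2$, the possible dominant projections are $0$, $u\omega_i$ with $u\in\{\sigma,1,\tau\}$, and $\omega_i+\sigma\omega_j$ with $i\ne j$. Their squared norms are $0$, $\frac23u^2$ and $\frac43$. Since $\langle b,b\rangle<\sigma$, we may assume that $\beta_0=\tau\omega_1$, and then $\langle b,b\rangle=\frac23\sigma^2$.

The displayed inequality leaves $\beta_0'=0$ or $\beta_0'=\sigma\omega_2$. In the latter case, reflecting $\beta$ in the highest root of $Z$ gives inner product $\sigma-1\notin N$ with $\beta'$. So $b'$ is a root, say $(0,0,0,2)$. Using $W(H_3)$, we may take $\gamma=(c,c,c,1)$ and $b=(\frac\sigma3,\frac\sigma3,\frac\sigma3,\sigma)$. Then $\gamma\cdot b=2$ gives $c=\sqrt5$. ∎

**(6.3) The weight $(\sqrt5,\sqrt5,\sqrt5,1)$.** Here $Z$ has type $A_2$. There are three orbits $O_1,O_2,O_3$, obtained by cyclically permuting the first three coordinates of
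$$(0,0,0,2),\qquad(-1,\tau,0,\sigma),\qquad(\sigma,1,0,-\tau).$$
They are chains with distinct centres, so $P$ has $2\cdot4\cdot4$ ideals. The only relation among the centres is $\tau^2b_2=\tau b_1+b_3$, so Lemma 3.1(b) applies.

We can write $O_2=\{b_2+\tau u_i\}$ and $O_3=\{b_3-\sigma u_j\}$, where $u_1\prec u_2\prec u_3$ is a $W_\gamma$-orbit in $V_0$. We have $\tau^3u_i+\sigma u_j\succeq0$ exactly when $i=3$. So the unbalanced ideals are the three which contain $O_2$ but neither $O_1$ nor all of $O_3$, together with their duals.

**(6.4) The other weights.** The centres are now independent, so every ideal is balanced. By Lemma 3.1(a), it remains to find cuts. If $Z$ has rank at most one or type $I_2(5)$, all orbits are chains and there is nothing to prove. If $Z$ has rank three, there is at most one orbit.

*Type $A_1A_1$.* An orbit which is not a chain is a rectangle, with one incomparable pair. So every ideal occurs unless there are two rectangles. Their centres are among $(\pm1,\pm1)$, $(\pm u,0)$ and $(0,\pm u)$, with $u\in\{\sigma,1,\tau\}$. By $(\ddagger)$ they are, up to symmetry, $(1,-1)$ and $(0,1)$. Thus $\gamma=(4,2,0,0)$ and
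$$P=\{(1,-1,\pm1,\pm1),\ (0,1,\pm\tau,\pm\sigma)\}.$$
Let $C_0$ be given by $y_3,y_4>0$. The cuts compare $y_4$ with $y_3$ and with $\tau^2y_3$, and only $\tau^2y_3<y_4<y_3$ is impossible. So exactly one of the 36 ideals is missing. It is generated by $(1,-1,-1,1)$ and $(0,1,\tau,-\sigma)$.

*Type $A_2$.* An orbit which is not a chain is a hexagon. For a suitable numbering of the simple roots of $Z$, it consists of
$$\lambda;\quad\lambda-\sigma\alpha_1,\ \ \lambda-\alpha_2;\quad\lambda-\sigma\alpha_1-\tau\alpha_2,\ \ \lambda-\tau\alpha_1-\alpha_2;\quad\lambda-\tau\alpha_1-\tau\alpha_2.$$
The two displayed pairs are the only incomparable ones, and an ideal splits at most one of them. There cannot be two hexagons: reflecting one top element in $\alpha_1+\alpha_2$ would change its inner product with the other by $\tau^2$, which is not a difference of elements of $N$. So every ideal occurs.

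*Types $A_2A_1$ and $I_2(5)A_1$.* Take $(0,0,0,2)$ as the root of the factor $A_1$. Then $P=O'\times\{\pm h\}$, where $O'$ is an orbit of the rank two factor. If $h=0$, the preceding cases apply.

If $h>0$, an ideal is a pair of ideals $I_+\subseteq I_-$ of $O'$. It can be cut exactly when one $y'$ cuts both. Indeed, we can then choose separating values $c_+<c_-$ for the two layers and choose $y_4>0$ to make up the difference.

This can fail only if $O'$ is a hexagon. Perpendicular to $(1,1,1)$, the icosahedra have layers of size $3$, and the dodecahedron has layers of sizes $1,3,6,6,3,1$. So we may take $\gamma=(2,2,2,0)$. In the first three coordinates,
$$\lambda=(1,1,-1),\qquad\alpha_1=(\tau,-1,-\sigma),\qquad\alpha_2=(-\sigma,\tau,-1).$$
Put $\rho=\langle y',\alpha_1\rangle/\langle y',\alpha_2\rangle$. The upper incomparable pair is ordered by comparing $\rho$ with $\tau$, and the lower pair by comparing $\rho$ with $\sigma$. Only $\tau<\rho<\sigma$ is impossible. The hexagon has 9 ideals, which form 43 nested pairs, and exactly one of these is missing. It is the ideal generated by $(0,\tau,-\sigma,-1)$ and $(1,-1,1,1)$.

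*Type $H_3$.* The orbit is a point, an icosahedron or a dodecahedron. Record a vertex by its dot products with $(1,0,0)$, $(\tau,\sigma,0)$ and $(1,0,\sigma)$, which span a chamber. Then $\preceq$ is the componentwise order, and $y$ is any linear form with positive coefficients.

Up to scale, the icosahedron consists of
$$(1,\tau,1+\sigma^2),\ (1,\tau,\sigma),\ (\sigma,\tau,\sigma),\ (\sigma,\sigma^2,\sigma),\ (0,\sigma^2,\sigma),\ (0,\sigma^2,-\sigma)$$
and their negatives. It has just one incomparable pair. The dodecahedron is the ordinal sum
$$(\tau,3,\tau)\succ(\tau,\sqrt5,\tau)\succ(1,\sqrt5,\tau)\succ X\succ Y\succ-X\succ\cdots,$$
where
$$X=\{(1,1,\tau),(\sigma,1,\tau),(1,\sqrt5,\sigma^2),(1,1,\sigma^2)\},$$
$$Y=\pm\{(0,1,\sigma^2),(\sigma,1,-\sigma^2),(0,1,-\sigma^2)\}.$$
An ideal splits at most one summand. In each of $\pm X$ and $Y$, the third coordinate takes two values and the pairs of first two coordinates form a chain. Each is therefore contained in a product of a chain with two layers. The argument of the previous case cuts every ideal of this product, and hence every ideal of the summand.

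*Type $A_3$.* The dominant element of $P$ pairs with $Z$ to values in $\{0,\sigma,1,\tau\}$. So its projection to $V_0$ involves at most two fundamental weights. If it involves at most one, then $P$ has at most one incomparable pair. Otherwise the coefficients are $1$ and $\sigma$. Up to sign and translation, the projection of $P$ is then
$$\{[i,j]=g\varepsilon_i+h\varepsilon_j\mid i\ne j\},\qquad g>|h|>0,$$
in the usual coordinates for $A_3$. Given an ideal $J$, it suffices to find $y_1<\cdots<y_4$ such that $gy_i+hy_j$ is negative on $J$ and positive elsewhere.

Let $r$ be the largest index with $[r,r-1]\in J$. If there is none, take $r=1$ when $h>0$ and $r=0$ when $h<0$. We take $y_i<0$ for $i\le r$ and $y_i>0$ for $i>r$. Put $v_i=\log|y_i|$ and $\ell=\log(g/|h|)$.

Suppose that $h>0$. We have $[i,j]\preceq[r,r-1]$ for $i,j\le r$, and $[i,j]\succeq[r+1,r]$ for $i,j>r$. So these elements have the required signs. For $i\le r<j$, the ideal prescribes which of
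$$(-\infty,-\ell),\qquad(-\ell,\ell),\qquad(\ell,\infty)$$
contains $d_{ij}=v_j-v_i$. The prescription is weakly increasing in $i$ and $j$. If $r\ne2$, the $d_{ij}$ form an arbitrary increasing sequence, so it can be met.

If $r=2$, the only constraints are that $d_{14}$ and $d_{23}$ lie strictly between $d_{13}$ and $d_{24}$, with $d_{13}<d_{24}$, and that $d_{13}+d_{24}=d_{14}+d_{23}$. If both outer intervals are prescribed, choose the middle values first and then take $d_{13}\ll0\ll d_{24}$. Otherwise at most two adjacent intervals are prescribed. In that case, cut the resulting ideal of the $2\times2$ poset with all four values near their common endpoint.

Suppose that $h<0$. For $i<j$ and $i\le r$ we have $[i,j]\preceq[i,i+1]\preceq[r,r-1]$. For $i>j$ and $i>r$ we have $[i,j]\succeq[i,i-1]\notin J$. These elements again have the required signs. The remaining conditions are
$$[i,j]\in J\iff v_j-v_i<\ell\quad(j<i\le r),\qquad [i,j]\notin J\iff v_j-v_i<\ell\quad(r<i<j),$$
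with equality excluded. They involve disjoint sets of variables. In each set, the index intervals required to have length less than $\ell$ form a family closed under taking subintervals. Any such family is realized by an increasing sequence of real numbers, with all other lengths greater than $\ell$. This is the unit interval representation theorem of Scott and Suppes [SS]. So every ideal occurs.

This completes the proof of Theorem 1.5. ∎
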